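\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\M}{\mathsf M}
\newcommand{\gh}{\overline{\mathsf M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Mbar}{\overline{\mathcal M}_{g,n}}
\newcommand{\Rub}{\mathbf{Rub}_{\cL}}
\newcommand{\RubMW}{\mathbf{Rub}^{\mathrm{MW}}_{\cL}}
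\newcommand{\GXi}{G\Xi\overline{\mathcal M}_{g,n}(\mu)}
\newcommand{\GMS}{\mathcal{GMS}_\mu}
\newcommand{\Ps}{P^{\mathrm s}}
\newcommand{\Pn}{P^{\mathrm n}}
\newcommand{\Gs}{\cG^{\mathrm s}}
\newcommand{\Gn}{\cG^{\mathrm n}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bR}{\mathbf R}
\newcommand{\bomega}{\boldsymbol\omega}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{Multi-scale differentials as logarithmic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Grushevsky, Holmes, M\"oller, and Schmitt proved that logarithmic rubber differentials and generalized multi-scale differentials have isomorphic moduli stacks and isomorphic relative coarse spaces. We give a shorter proof. Over a log scheme, the differentials on the various levels glue to a single logarithmic section of a line bundle, and a rubber differential is precisely such a section. The comparison becomes a bijection that can be checked on stalks. It treats the simple and the non-simple moduli problems together, and it requires neither a classification of minimal log structures nor an inverse functor.
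\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
Fix $g$ and $n$ with $2g-2+n>0$, and integers $\mu=(m_1,\dots,m_n)$ of sum $2g-2$. On a stable curve $X/B$ of genus $g$ with markings $z_1,\dots,z_n$, put
\[
\cL=\cL_\mu=\omega_{X/B}\Bigl(-\sum_k m_kz_k\Bigr).
\]
On a smooth curve, a trivialization of $\cL$ is a differential with zeros and poles of orders $\mu$. We compare two extensions of this notion to nodal curves.

The first comes from flat geometry and is due to Bainbridge, Chen, Gendron, Grushevsky, and M\"oller \cite{LMS}. It sorts the components of the curve into levels. It then records a differential on each level and a prong-matching at each node between different levels, up to the action of a torus. Without the global residue condition, one obtains the stack $\GMS$ of \emph{generalized multi-scale differentials} and its \emph{simple} variant $\GXi$. The second comes from logarithmic geometry and is due to Marcus and Wise \cite{MW}. It records a piecewise linear function $\beta$ and an isomorphism $\cO_X(\beta)\cong\cL$, and it leads to the stack $\Rub$ of \emph{rubber differentials}.

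The purpose of this paper is to give a short proof of the main theorem of Chen, Grushevsky, Holmes, M\"oller, and Schmitt.

\begin{theorem}[{\cite[Theorem 1.1]{Tale}}]\label{thm:main}
For every $\mu$ there is an isomorphism
\[
F\colon \Rub\longrightarrow \GXi
\]
of algebraic stacks over $\Mbar$. On coarse moduli spaces relative to $\Mbar$ it gives an isomorphism
\[
\ol F\colon \mathbf{Rub}_{\cL}^{\mathrm{coarse}}\longrightarrow\GMS .
\]
\end{theorem}

No result of \cite{Tale} is used. The comparison rests on F.~Kato's description of log curves. The representability theorem of Marcus and Wise, which is also an input to \cite{Tale}, enters only at the end, to show that the stacks are algebraic. Two clauses in the printed definition of multi-scale families must be read in the way the proofs of \cite{Tale} use them. The appendix identifies these clauses and explains why.

\subsection{Earlier work and related topics}
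The proof in \cite{Tale} first classifies the minimal log structures on rubber maps (Section~4 there). It next extracts multi-scale data from a minimal object, using the restriction of $\cO_X(\beta)$ to components and the conormal bundles of boundary divisors (Sections~5.1--5.6). It then constructs a functor in the opposite direction and indicates why the two are inverse (Section~5.7). The coarse spaces are handled by a separate study of fiber products (Section~3.4). M\"oller and Prado \cite{MP} extend this approach to $k$-differentials, Hippold \cite{Hip} adapts it to Hurwitz spaces, and Grushevsky, Holmes, and M\"oller \cite{GHM} build on it in positive characteristic. We know of no other proof. An earlier logarithmic treatment of twisted differentials, without a full order on the components, is \cite{CC}.

Several of our ingredients come from these and other papers. From \cite{Tale} we take the idea that the level rotation torus permutes \emph{log splittings} (the maps $\bR$ below), the chart in Lemma~\ref{lem:logstr}, and the finite quotient in Section~\ref{sec:coarse}. Lemma~\ref{lem:node} slightly sharpens \cite[Lemma~3.6]{Tale}. The link between $du\otimes dv$ and the log structure at a node appears in Edixhoven's paper \cite[Section~6]{Edi}. Viewing a line bundle as a torsor under $\M_X^\gp$ is basic to the logarithmic Picard group \cite{MoW}, and the description of toric and root stacks by maps of monoids goes back to \cite{Ols,BV}. Our contribution is the argument outlined next.

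\subsection{Sketch of the comparison}
We work in the direction opposite to \cite{Tale}, and over all log schemes at once. The advantage is that the rubber differentials on a given log curve form a set. Its elements are sections $\Omega$ of the $\M_X^\gp$-torsor induced by $\cL$.

In a multi-scale differential, the differentials $\omega_{(i)}$ on the levels $i\le 0$ satisfy $\omega_{(0)}=s_i\cdots s_{-1}\,\omega_{(i)}$, where the $s_k$ are functions on the base. As the $s_k$ may vanish, $\omega_{(0)}$ does not remember the lower levels. If we lift the $s_k$ to sections $\mathbf s_k$ of a log structure, we can divide by them. The section
\[
\Omega=\mathbf s_i\cdots\mathbf s_{-1}\,\omega_{(i)}
\]
then remembers every level, and the level rotation torus accounts exactly for the different ways of factoring it.

The one local computation is Lemma~\ref{lem:rigid}. It says that at a node with $\kappa$ prongs the differentials determine the $\kappa$-th power of a logarithmic smoothing parameter, and that the prong-matching selects a $\kappa$-th root. This makes the log structure on the multi-scale space canonical. Once we show that the resulting log stack has the same points as $\Rub$ on every log scheme, their underlying stacks agree for formal reasons.

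\subsection*{Outline of the paper}
Sections~\ref{sec:rub} and~\ref{sec:ms} set up the two moduli problems. Section~\ref{sec:logstr} puts a log structure on the multi-scale side, and Section~\ref{sec:compare} proves Theorem~\ref{thm:main}. The appendix matches our conventions with those of \cite{Tale}.

Schemes are locally of finite type over $\CC$, as in the comparison in \cite{Tale}. Points are closed points. Stalks, local rings, and neighbourhoods refer to the \'etale topology. Curves are stable and $n$-pointed of genus $g$, and log structures are fine and saturated.

\section{Logarithmic rubber differentials}\label{sec:rub}

\subsection{Log curves}
A log structure $\alpha\colon\M\to\cO$ is written multiplicatively, and $\gh=\M/\cO^\times$ additively. The image $\ol{\bfm}\in\gh^\gp$ of $\bfm\in\M^\gp$ is called its \emph{class}. The stalks of $\gh^\gp$ are lattices, partially ordered by $\gh$. We often use that a unit of $\cO$ has exactly one preimage in $\M$. Pullback from the base to a curve is left out of the notation.

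Let $q$ be a node of a curve $X/B$ over $b\in B$. \emph{Coordinates} at $q$ are functions $u,v$ vanishing at $q$, with $f=uv\in\cO_{B,b}$, that define an \'etale map from a neighbourhood of $q$ to $\Spec\cO_B[u,v]/(uv-f)$. We use the following results of F.~Kato \cite[Sections 1 and 2]{Kato}; see also \cite[Section~4]{ACG}.

\begin{enumerate}[(K1)]
\item Every curve $X/B$ has a canonical log curve structure $(X,\M_X^\can)\to(B,\M_B^\can)$, compatible with base change. Log curve structures on $X/B$ over a log scheme $(B,\M_B)$ correspond, by pullback, to morphisms $\iota\colon\M_B^\can\to\M_B$. The monoid $\gh^\can_{B,b}$ is free on elements $\delta_e$ indexed by the edges of the dual graph of $X_b$. We also write $\delta_e$ for their images in $\gh_{B,b}$.
\item On a log curve, the stalk of $\gh_X$ at a smooth point over $b$ is $\gh_{B,b}$, with an extra summand $\NN$ if the point is marked. At the node of an edge $e$ it is
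\[
\{(y,y')\in\gh_{B,b}\times\gh_{B,b}: y-y'\in\ZZ\delta_e\},
\]
the two entries being the restrictions to the two branches.
\item The canonical structure can be built from any choice of coordinates at the nodes. Thus any coordinates $u,v$ at the node $q$ of $e$ have lifts $\bu,\bv\in\M^\can_{X,q}$, of classes $(0,\delta_e)$ and $(\delta_e,0)$, with $\bu\bv\in\M^\can_{B,b}$. Here the first entry refers to the branch $v=0$.
\end{enumerate}

\begin{lemma}\label{lem:node}
Let $u,v$ be coordinates at $q$, let $h\in\cO_{X,q}$, and let $c,c'\in\cO_{B,b}$. If $h=c$ after inverting $u$ and $h=c'$ after inverting $v$, then $h=c=c'$.

Consequently, local sections of a line bundle or of an $\M_X^\gp$-torsor on a log curve are determined by their restrictions to the complement of the nodes.
\end{lemma}

\begin{proof}
The ring $\cO_{X,q}$ embeds in its completion. There $h$ has a unique expansion
\[
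h=h_0+\sum_{k>0}(h_ku^k+h_{-k}v^k),\qquad h_k\in\widehat\cO_{B,b}.
\]
For some $m$ we have $u^m(h-c)=0$. The coefficients of $u^{m},u^{m+1},\dots$ in this equation give $h_0=c$ and $h_k=0$ for $k>0$. By symmetry $h_0=c'$ and $h_k=0$ for $k<0$.

The case $c=c'=0$ gives the claim about line bundles. A section of $\M_X^\gp$ that equals $1$ off the nodes has class zero by (K2). It is therefore a function, and the case $c=c'=1$ applies.
\end{proof}

\subsection{Rubber differentials as logarithmic sections}
A \emph{piecewise linear function} on a log curve $X/B$ is a section $\beta$ of $\gh_X^\gp$. We always require its components in the extra summands at the markings to vanish. By (K2), it has a \emph{value} in $\gh^\gp_{B,b}$ on each component of $X_b$ and an integer \emph{slope} along each oriented edge. The sections of $\M_X^\gp$ of class $\beta$ form an $\cO_X^\times$-torsor, and $\cO_X(\beta)$ is the line bundle that has these sections as its generators.

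\begin{definition}\label{def:rub}
The stack $\RubMW$ over log schemes parameterizes triples $(X/B,\beta,\varphi)$. Here $X/B$ is a log curve, $\beta$ is a piecewise linear function whose values on each fiber are totally ordered with maximum $0$, and $\varphi\colon\cO_X(\beta)\to\cL$ is an isomorphism. The full substack $\Rub$ is defined by the following condition on each fiber $X_b$.
\begin{enumerate}
\item[(D)] If an edge has slope $\kappa\neq0$, then any two values of $\beta$ that lie weakly between the values at its ends differ by an element of $\kappa\,\gh_{B,b}^\gp$.
\end{enumerate}
\end{definition}

Condition (D) is the explicit form, given in \cite[Section~6.2]{BHPSS}, of the requirement that subdividing $X$ at the values of $\beta$ yield a log curve. So $\Rub$ is the stack of \cite[Section~2.2]{Tale}.

Let $\cL^{\log}$ be the $\M_X^\gp$-torsor induced by the $\cO_X^\times$-torsor of generators of $\cL$. Locally a section of $\cL^{\log}$ has the form $\Omega=\bfm\eta$, with $\bfm\in\M_X^\gp$ and $\eta$ a generator of $\cL$. Its \emph{class} is $\ol\Omega=\ol{\bfm}$. Where $\ol\Omega\geq0$, it defines a section $\alpha(\Omega)=\alpha(\bfm)\eta$ of $\cL$. Where $\ol\Omega=0$, it is itself a generator of $\cL$.

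A pair $(\beta,\varphi)$ is equivalent to a global section $\Omega$ of $\cL^{\log}$ of class $-\beta$, by the rule
\begin{equation}\label{eq:dictionary}
\Omega=\bfm^{-1}\varphi(\bfm)\qquad\text{for any local section $\bfm$ of class $\beta$.}
\end{equation}
From now on a rubber differential means such a section $\Omega$. The values of $\ol\Omega$ on each fiber are totally ordered with \emph{minimum} $0$.

\subsection{Underlying stacks}\label{sec:underlying}
A log structure on a stack $\cY$ over schemes assigns to each $x\in\cY(B)$ a log structure $\M_x$ on $B$, compatibly with pullback. It defines a stack $\cY^{\log}$ over log schemes, whose objects over $(B,\M_B)$ are the pairs $(x,\M_x\to\M_B)$. One calls $\cY$ the \emph{underlying stack} of any stack equivalent to $\cY^{\log}$. This is the sense in which $\Rub$ appears in Theorem~\ref{thm:main}.

The underlying stack is unique; compare \cite{Gil}. Indeed, $\cY$ is the full subcategory of pairs for which $\M_x\to\M_B$ is an isomorphism. These pairs are exactly the objects such that every arrow leaving them over the identity of the scheme $B$ has a left inverse, and this property is preserved by equivalences.

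\begin{theorem}[{Marcus--Wise \cite[Theorem~4.2.4 and Section~5.3]{MW}}]\label{thm:MW}
The stack $\RubMW$ has an underlying stack that is algebraic and locally of finite type.
\end{theorem}

Marcus and Wise prove this for the stack of pairs $(X/B,\beta)$, with the opposite sign for $\beta$. The stack $\RubMW$ is its fiber product with $\Mbar$ over the Picard stack.

\section{Generalized multi-scale differentials}\label{sec:ms}

This section restates the definitions of \cite[Section~3]{Tale}, which follow \cite[Section~11]{LMS}. We describe the tori by their characters, so that the simple and non-simple versions can be given together.

\subsection{Level graphs and level rotation tori}
An \emph{enhanced level graph} is a dual graph $\Gamma$ with a surjection from its vertices to a set of levels $\{0,-1,\dots,-N\}$, and with an integer $\kappa_e>0$ for each \emph{vertical} edge, that is, each edge joining different levels. The other edges are \emph{horizontal} and form the set $E^h$. Put $L=\{-1,\dots,-N\}$.

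Whenever a vertical edge $e$ is under discussion, $i$ denotes its upper level and $j$ its lower level. We say that $e$ \emph{crosses} $k\in L$ if $j\le k<i$. Let $a_k$ be the least common multiple of the $\kappa_e$ over the edges crossing $k$. In the lattice $\ZZ^L$ with basis $(p_k)$, set
\begin{equation}\label{eq:vectors}
d_i=\sum_{k=i}^{-1}a_kp_k,\qquad
\gamma_e=\sum_{k=j}^{i-1}\frac{a_k}{\kappa_e}\,p_k,
\qquad\text{so that}\quad d_0=0,\quad d_j=d_i+\kappa_e\gamma_e .
\end{equation}
The $d_i$ and $\gamma_e$ generate a sublattice $\Lambda\subset\ZZ^L$ of finite index. Define
\[
\Ps=\NN^L,\qquad \Pn=\NN^L\cap\Lambda .
\]
These monoids are fine and saturated, with groups $\ZZ^L$ and $\Lambda$. We write $P$ for $\Ps$ in the \emph{simple} case and for $\Pn$ in the \emph{non-simple} case. The corresponding \emph{level rotation torus} is $T=\Hom(P^\gp,\mathbb G_m)$.

\subsection{Families}
Let $X/B$ be a curve, let $b\in B$, and give the dual graph $\Gamma$ of $X_b$ an enhanced level structure. We shrink $B$ around $b$ whenever convenient. In particular, we assume that the node of each edge $e$ persists over a closed subscheme $B_e$, and that the dual graph of any fiber $X_{b'}$ arises from $\Gamma$ by contracting the edges with $b'\notin B_e$.

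A \emph{rescaling ensemble} is a homomorphism $R\colon P\to(\cO_B,\cdot)$ such that the functions $s_k=R(a_kp_k)$ vanish at $b$ and each $f_e=R(\gamma_e)$ is an equation for $B_e$. It induces a level structure on every fiber $X_{b'}$, in which levels $k$ and $k+1$ are merged when $s_k(b')\ne0$.

Let $U_i\subset X$ be the open set obtained by deleting from each fiber the components above level $i$. Let $V_i\subset U_i$ be the open set obtained by also deleting those below level $i$. The $V_i$ cover the complement of the vertical nodes. At a vertical node we always take $u$ to be the coordinate along the upper branch. Near the node we then have $V_i=\{u\ne0\}$ and $V_j=U_j=\{v\neq0\}$.

\begin{definition}\label{def:ms}
A \emph{local family} of generalized multi-scale differentials, centered at $b$, is a tuple $x=(X/B,\Gamma,R,\bomega,\bsigma)$ with $X/B$, $\Gamma$, and $R$ as above. The collection $\bomega$ consists of sections $\omega_{(i)}$ of $\cL$ on $U_i$, one for each level. The collection $\bsigma$ consists of \emph{prong-matchings} $\sigma_e$, one for each vertical edge; each is a section over $B_e$ of the tensor product of the cotangent lines to the two branches. We require:
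\begin{enumerate}[(M1)]
\item $\omega_{(i)}=s_j\cdots s_{i-1}\,\omega_{(j)}$ on $U_j$, for all levels $j<i$;
\item $\omega_{(i)}$ generates $\cL$ on $V_i$;
\item at each vertical node there are coordinates $u,v$ and a generator $\eta$ of $\cL$ such that
\begin{equation}\label{eq:frame}
\omega_{(i)}=u^{\kappa_e}\eta,\qquad \omega_{(j)}=v^{-\kappa_e}\eta,\qquad uv=f_e,\qquad \sigma_e=du\otimes dv .
\end{equation}
\end{enumerate}
We call $(u,v,\eta)$ an \emph{adapted frame}.
\end{definition}

A section $\xi$ of $T$ acts on local families by
\begin{equation}\label{eq:action}
R\mapsto\xi^{-1}R,\qquad \omega_{(i)}\mapsto\xi(d_i)\,\omega_{(i)},\qquad \sigma_e\mapsto\xi(\gamma_e)^{-1}\sigma_e .
\end{equation}
It takes an adapted frame $(u,v,\eta)$ to the adapted frame $(u,\xi(\gamma_e)^{-1}v,\xi(d_i)\eta)$. An \emph{isomorphism} of local families is an isomorphism of curves that respects the enhanced level graphs, together with a section of $T$ carrying one set of data to the other.

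Local families pull back in the evident way along maps that preserve the center. To move the center to another point $b'$, put $I=\{k:s_k(b')\neq0\}$ and $Q=P\cap\NN^I$, and let $P'$ be the monoid attached to the level graph of $X_{b'}$. For $k\notin I$, no edge crossing $k$ is contracted, so $a_k$ does not change. The projection $\ZZ^L\to\ZZ^{L\setminus I}$ therefore maps $P^\gp$ onto $(P')^\gp$. By adding large multiples of the $a_kp_k$ with $k\in I$, one sees that the kernel is $Q^\gp$ and that $P'=P/Q$. Near $b'$ the map $R$ sends $Q$ to units. As $Q^\gp$ is a direct summand of $P^\gp$, we can arrange $R|_Q=1$ by acting with a section of $T$, which is unique up to the torus of $P'$. Then $R$ factors through $P'$, the differentials on merged levels coincide, and we have a local family centered at $b'$.

Sheafification now gives a stack $\cG$. Near any point of the base, its objects and isomorphisms are those of local families centered at that point. The two choices of $P$ give
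\[
\Gs=\GXi\qquad\text{and}\qquad\Gn=\GMS .
\]
Restricting $R$ and $\xi$ from $\Ps$ to $\Pn$ defines a morphism $\Gs\to\Gn$.

\section{The log structure on the multi-scale space}\label{sec:logstr}

\subsection{Prong-matchings as roots}

\begin{lemma}\label{lem:rigid}
Suppose that $(u,v,\eta)$ and $(u',v',\eta')$ both satisfy the first two equations of \eqref{eq:frame}, for the same $\omega_{(i)}$ and $\omega_{(j)}$. Choose lifts of the coordinates as in {\rm(K3)}. Then there is a $\kappa_e$-th root of unity $c\in\CC$ with
\[
\bu'\bv'=c\,\bu\bv\qquad\text{and}\qquad du'\otimes dv'=c\,du\otimes dv .
\]
\end{lemma}

\begin{proof}
Comparing classes gives $\bu'=w\bu$ and $\bu'\bv'=c\,\bu\bv$ with $w\in\cO_{X,q}^\times$ and $c\in\cO_{B,b}^\times$. Thus $u'=wu$ and $v'=cw^{-1}v$, which gives the second formula. Put $h=w^{\kappa_e}\eta'/\eta$. The two expressions for $\omega_{(i)}$ show that $h=1$ after inverting $u$. The two expressions for $\omega_{(j)}$ show that $h=c^{\kappa_e}$ after inverting $v$. Hence $c^{\kappa_e}=1$ by Lemma~\ref{lem:node}. Finally, a root of unity in a local $\CC$-algebra is a constant.
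\end{proof}

For two adapted frames, the last equation of \eqref{eq:frame} forces $c=1$. So every vertical edge of a local family has a well-defined \emph{logarithmic smoothing parameter}
\[
\bff_e=\bu\bv\in\M_B^\can ,
\]
which may be computed in any adapted frame. It has class $\delta_e$, and $\alpha(\bff_e)=f_e$. A section $\xi$ of $T$ multiplies it by $\xi(\gamma_e)^{-1}$.

\subsection{Logarithmic lifts}

\begin{definition}
Let $x$ be a local family over $B$, and let $\M_B$ be any log structure on $B$. A \emph{lift} of $x$ to $\M_B$ consists of a morphism of log structures $\iota\colon\M_B^\can\to\M_B$ and a homomorphism $\bR\colon P\to\M_B$ such that
\begin{equation}\label{eq:lift}
\alpha\circ\bR=R\qquad\text{and}\qquad \bR(\gamma_e)=\iota(\bff_e)\quad\text{for every vertical edge $e$.}
\end{equation}
A section $\xi$ of $T$ sends a lift $(\iota,\bR)$ of $x$ to the lift $(\iota,\xi^{-1}\bR)$ of $\xi x$.
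\end{definition}

\begin{lemma}\label{lem:logstr}
The stack $\cG$ has a log structure such that, for a local family $x$, the morphisms $\M_x\to\M_B$ are the lifts of $x$ to $\M_B$.
\end{lemma}

\begin{proof}
Choose sections $\bff_e$ of class $\delta_e$ for the horizontal edges as well. By (K1), the $\bff_e$ form a chart of $\M^\can_B$ near $b$. So $\iota$ amounts to a choice of preimages in $\M_B$ of the functions $\alpha(\bff_e)$. For vertical edges, \eqref{eq:lift} dictates this choice. A lift of $x$ is therefore the same as a factorization through $\M_B$ of the map
\[
P\oplus\NN^{E^h}\longrightarrow\cO_B
\]
given by $R$ and the horizontal $\alpha(\bff_e)$. The log structure $\M_x$ associated with this map has the stated universal property, and it commutes with base change.

The $\M_x$ glue because the lifts of $x$ are compatible with isomorphisms and with moving the center. For isomorphisms, use the action of $T$ on lifts. When the center is moved and $R|_Q=1$, every lift has $\bR|_Q=1$, since $1$ has only one preimage in $\M_B$. Thus $\bR$ factors through $P'$. For a contracted edge, the condition in \eqref{eq:lift} reads $1=1$. So the lifts before and after moving the center are the same.
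\end{proof}

The objects of $\cG^{\log}$ are thus locally triples $(x,\iota,\bR)$. By (K1), the datum $\iota$ just makes $X/B$ a log curve.

\section{From multi-scale to logarithmic}\label{sec:compare}

\subsection{Gluing the levels}

\begin{proposition}\label{prop:glue}
Given $(x,\iota,\bR)$, there is a unique section $\Omega$ of $\cL^{\log}$ on $X$ such that
\begin{equation}\label{eq:Omega}
\Omega=\bR(d_i)\,\omega_{(i)}\quad\text{on $V_i$, for every level $i$.}
\end{equation}
This defines morphisms
\[
\Phi\colon(\Gs)^{\log}\longrightarrow\Rub\qquad\text{and}\qquad\Phi\colon(\Gn)^{\log}\longrightarrow\RubMW
\]
that preserve the log curve.
\end{proposition}

\begin{proof}
Let $j<i$. On $V_i\cap V_j$, the ratio $\omega_{(i)}/\omega_{(j)}=R(d_j-d_i)$ is a unit by (M1) and (M2). It therefore equals $\bR(d_j-d_i)$ there, so the formulas \eqref{eq:Omega} agree on overlaps.

At a vertical node, take an adapted frame. By \eqref{eq:vectors} and \eqref{eq:lift} we have $\bR(d_j)=\bR(d_i)(\bu\bv)^{\kappa_e}$, and hence
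\[
\bR(d_i)\,\bu^{\kappa_e}\eta=\bR(d_j)\,\bv^{-\kappa_e}\eta .
\]
The left side restricts to \eqref{eq:Omega} on $\{u\ne0\}$, and the right side does so on $\{v\neq0\}$. Thus $\Omega$ extends locally across the node. The extensions are unique by Lemma~\ref{lem:node}, so they glue.

Near the markings, $\ol\Omega$ is pulled back from the base. Its values on any fiber are the classes of the $\bR(d_i)$, which are totally ordered with minimum $0$. In the simple case, consecutive classes differ by $a_k\ol{\bR(p_k)}$, so (D) holds. Finally, \eqref{eq:Omega} is invariant under $T$ and is compatible with base change and with moving the center. It therefore defines a morphism of stacks.
\end{proof}

\subsection{Factoring a logarithmic section}

\begin{theorem}\label{thm:equiv}
Both morphisms $\Phi$ are equivalences.
\end{theorem}

\begin{proof}
Fix a log curve $X/B$, and with it $\iota$. The rubber differentials on $X/B$ form a sheaf of sets on $B$, and a morphism of stacks is an equivalence if it is one on stalks. So fix a rubber differential $\Omega$, satisfying (D) in the simple case, and a point $b\in B$. We must show that, near $b$, the section $\Omega$ comes from a pair $(x,\bR)$ centered at $b$, and that any two such pairs differ by a unique element of $T(\cO_{B,b})$.

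\smallskip
\emph{Step 1: the level graph.}
Let $0=y_0<y_{-1}<\dots<y_{-N}$ be the values of $\ol\Omega$ on $X_b$. In any pair $(x,\bR)$ the classes of the $\bR(d_i)$ at $b$ are distinct, because $s_k(b)=0$. Hence \eqref{eq:Omega} forces level $i$ to consist of the components with value $y_i$, and it forces $\ol{\bR(d_i)}=y_i$. By \eqref{eq:vectors} and \eqref{eq:lift}, the integer $\kappa_e$ must then be the slope, given by $y_j-y_i=\kappa_e\delta_e$. We give $\Gamma$ this enhanced level structure.

\smallskip
\emph{Step 2: the homomorphism $\bR$.}
The $d_i$ with $i\in L$ are a basis of $\QQ^L$. So the class of $\bR$ must be the restriction of the linear map
\[
\psi\colon\QQ^L\longrightarrow\gh^\gp_{B,b}\otimes\QQ,\qquad d_i\longmapsto y_i .
\]
We have $\psi(\gamma_e)=\delta_e$ and $\psi(p_k)=(y_k-y_{k+1})/a_k$. The first formula shows that $\psi(\Lambda)\subset\gh^\gp_{B,b}$. Condition (D) says that $y_k-y_{k+1}$ is divisible by $\kappa_e$ for every $e$ crossing $k$, or equivalently by $a_k$. By the second formula, this means that $\psi(\ZZ^L)\subset\gh^\gp_{B,b}$. In both cases, then, $\psi(P)\subset\gh^\gp_{B,b}$. Each element of $\psi(P)$ has a positive multiple in $\gh_{B,b}$, so $\psi(P)\subset\gh_{B,b}$ by saturation.

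Since $P^\gp$ is free, $\psi|_P$ lifts to a homomorphism $\bR\colon P\to\M_{B,b}$, and $T(\cO_{B,b})$ acts simply transitively on the set of such homomorphisms. Fix one of them and extend it to a neighbourhood of $b$. Then $R=\alpha\circ\bR$ is a rescaling ensemble, because $\psi(a_kp_k)\neq0$ and $\psi(\gamma_e)=\delta_e$. It remains to show that exactly one choice of $(\bomega,\bsigma)$ satisfies (M1)--(M3), \eqref{eq:lift}, and \eqref{eq:Omega}.

\smallskip
\emph{Step 3: the differentials.}
Put $\Omega_i=\bR(d_i)^{-1}\Omega$. Near each point of $X_b$, the section $\Omega$ has the same class as some $\bR(d_i)$ or, at a vertical node, as $\bR(d_i)\bu^{\kappa_e}$. These neighbourhoods cover $X$ once $B$ is shrunk. So in every fiber the value of $\ol\Omega$ on level $i$ is the class of $\bR(d_i)$. By (K2), it follows that $\ol{\Omega_i}\ge0$ on $U_i$ and $\ol{\Omega_i}=0$ on $V_i$. The sections
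\[
\omega_{(i)}=\alpha(\Omega_i)\in H^0(U_i,\cL)
\]
therefore satisfy (M1), (M2), and \eqref{eq:Omega}. Conversely, \eqref{eq:Omega} and (M1) determine $\omega_{(i)}$ off the nodes, hence on all of $U_i$ by Lemma~\ref{lem:node}.

\smallskip
\emph{Step 4: the prong-matchings.}
At a vertical node, choose coordinates and lifts as in (K3). Both $\iota(\bu\bv)$ and $\bR(\gamma_e)$ have class $\delta_e$. After multiplying $v$ and $\bv$ by a unit from the base, they are equal. The section
\[
\eta=\bu^{-\kappa_e}\Omega_i=\bv^{\kappa_e}\Omega_j
\]
has class zero on both branches, so it is a generator of $\cL$ at the node. If we set $\sigma_e=du\otimes dv$, then $(u,v,\eta)$ is an adapted frame and \eqref{eq:lift} holds. By Lemma~\ref{lem:rigid}, any other $\sigma_e$ allowed by (M3) would multiply $\bff_e$ by a root of unity different from $1$, and \eqref{eq:lift} would fail.
\end{proof}

\subsection{Underlying stacks and coarse spaces}\label{sec:coarse}

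\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:equiv} and Section~\ref{sec:underlying}, the underlying stacks of $\Rub$ and $\RubMW$ are $\Gs=\GXi$ and $\Gn=\GMS$, compatibly with the maps to $\Mbar$. This gives $F$. Formula \eqref{eq:Omega} shows that $\Gs\to\Gn$ corresponds to the inclusion $\Rub\subset\RubMW$. It remains to prove that the stacks are algebraic and that $\Gn$ is the relative coarse space of $\Gs$.

The stack $\Gn$ is algebraic by Theorem~\ref{thm:MW}. An automorphism $\xi$ of a local family over the identity of the curve fixes all $\omega_{(i)}$ and all $\bff_e$, so $\xi(d_i)=\xi(\gamma_e)=1$. The $d_i$ and $\gamma_e$ generate $\Lambda$, so $\xi=1$ in the non-simple case. Hence $\Gn\to\Mbar$ is representable.

Let $x\colon B\to\Gn$ be a local family. Give $B$ the log structure $\M_x$, with its universal map $\bR\colon\Pn\to\M_x$, and put
\[
\widetilde B=B\times_{\Spec\CC[\Pn]}\Spec\CC[\Ps],\qquad K=\Hom(\ZZ^L/\Lambda,\CC^*).
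\]
Give $\widetilde B$ the log structure with chart $\Ps\oplus\NN^{E^h}$. For a log scheme $B'$ over $B$, the $B$-morphisms $B'\to\widetilde B$ are the extensions of $\bR$ to a homomorphism $\Ps\to\M_{B'}$. As in Step~2, the class of $\bR$ extends to $\Ps$ exactly when (D) holds on $B'$. (At points where levels merge, the corresponding classes are zero and the other $a_k$ are unchanged.) In that case $\bR$ itself extends locally, since units locally have roots, and the extensions form a $K$-torsor. So $[\widetilde B/K]$ represents the subfunctor of $B$ defined by (D). Since $B$ carries the log structure pulled back from $\Gn$, passing to underlying stacks gives
\[
\Gs\times_{\Gn}B\cong[\widetilde B/K].
\]

In particular, $\Gs$ is algebraic, with finite inertia over $\Mbar$. The ring $\CC[\Ps]$ is graded by $\ZZ^L/\Lambda$, and its summand of degree zero is $\CC[\Pn]$. Therefore the $K$-invariants of $\cO_B\otimes_{\CC[\Pn]}\CC[\Ps]$ are $\cO_B$, and $B$ is the coarse space of $[\widetilde B/K]$.

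Now let $S\to\Mbar$ be an \'etale cover by a scheme. Then $\Gn\times_{\Mbar}S$ is an algebraic space. It is the coarse space of $\Gs\times_{\Mbar}S$, because this can be checked \'etale locally on the target. The relative coarse space is obtained by descending this coarse space along $S\to\Mbar$; see \cite[Theorem~3.1]{AOV}. So it is $\Gn$, and $F$ induces the isomorphism $\ol F$.
\end{proof}

\begin{remark}
Translated through \eqref{eq:dictionary}, Steps 1--4 give the formulas of \cite[Section~5]{Tale}, so $F$ is the morphism considered there. No special property of $\cL_\mu$ has been used. With Definition~\ref{def:ms} taken verbatim, the proof applies to any line bundle on the universal curve.
\end{remark}

\appendix
\section{Conventions}

We compare Section~\ref{sec:ms} with the definitions as printed in \cite[Section~3]{Tale}. Nothing here is used in the proofs above.

\subsection*{Notation}
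The characters $p_k$, $a_kp_k$, and $\gamma_e$ are the coordinates called $q_k$, $r_k$, and $\rho_e$ in \cite[Section~3.3]{Tale}. So our two tori are $T^s_\Gamma$ and $T_\Gamma$, while $\Spec\CC[\Ps]=\ol T^s_\Gamma$, $\Spec\CC[\Pn]=\ol T^n_\Gamma$, and $K=K_\Gamma$. The controlled curves used there are a particular choice of small neighbourhoods of the center.

By regarding $\omega_{(i)}$ as a section of $\cL$, we can keep the marked poles in $U_i$, and the conditions on zeros and poles become (M2). Writing $\eta=\lambda\,du/u=-\lambda\,dv/v$ turns the first two equations of \eqref{eq:frame} into the normal form of \cite[Definition~3.5]{Tale}. The third equation is compatibility with $R$. Admissibility of the $\kappa_e$ is automatic, since it only computes the degree of the divisor of $\omega_{(i)}$ on the normalization of a component.

In coordinates satisfying the first three equations of \eqref{eq:frame}, the prong-matchings of \cite{Tale} are the sections $\zeta\,du\otimes dv$ with $\zeta^{\kappa_e}=1$. For $T$ to preserve this description, it must act on $\sigma_e$ with the exponent in \eqref{eq:action}. The opposite exponent, printed in \cite{Tale}, describes the action on the dual section.

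\subsection*{Nilpotent smoothing parameters}
Definition~3.8 of \cite{Tale} asks for $\zeta=1$ when $f_e^{\kappa_e}\ne0$, in agreement with (M3). When $f_e=0$ it allows every $\zeta$. So does (M3), since $u$ may then be replaced by $\zeta u$.

In the remaining case, where $f_e\neq0$ but $f_e^{\kappa_e}=0$, the printed definition states no condition, whereas (M3) asks for $\zeta=1$. The proof in \cite[Section~5.7]{Tale} uses this condition when it chooses one section of the log structure inducing both $f_e$ and $\sigma_e$. The condition is also forced by the theorem, because without it the stack is not algebraic.

To see this, take $g=0$ and $\mu=(-1,-2,0,1)$. Consider the node that separates $z_1,z_2$ from $z_3,z_4$, for which $\kappa_e=2$. Let $x$ be a local family over $A=\CC[\epsilon]/(\epsilon^2)$ with $f_e=\epsilon$, and let $x'$ be obtained from it by negating $\sigma_e$. Over the closed point, $-1\in T$ identifies $x$ with $x'$. In an algebraic stack containing both, they would therefore glue to a family over the local ring $A\times_\CC A$. That family has a single sign $\zeta$ in any given coordinates. But by Lemma~\ref{lem:rigid}, $\zeta$ is independent of the coordinates whenever $f_e\ne0$, and it is $1$ for $x$ and $-1$ for $x'$. This is a contradiction.

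\subsection*{Non-simple rescaling ensembles}
Definition~3.4 of \cite{Tale} describes a non-simple ensemble as the image of a simple one. We do not require such a lift to exist over the given base; one always exists over the finite cover $\widetilde B$. This is also how the notion is used in \cite{Tale}. The family in Section~3.5 there has the singular surface $\ol T^n_\Gamma=\{f_3^3=f_1f_2\}$ as its base and the identity map as its ensemble, and that map does not lift to $\ol T^s_\Gamma=\CC^2$ near the origin. Such families must be allowed if $\GMS$ is to be the relative coarse space.

\end{document}
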